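\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
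\newcommand{\sO}{\mathcal O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}

\title[Cohomology of a general instanton on the flag threefold]{Cohomology of a general instanton bundle on the complete flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomology of a general instanton bundle on the flag threefold $F=F(0,1,2)$, the twistor space of the complex projective plane. For every rank $r\ge2$ and every charge $k\ge r/2$ we construct instanton bundles having natural cohomology with respect to the whole Picard group of $F$. This is the counterpart of the Hartshorne--Hirschowitz theorem on $\pp^3$, and it locates the first twists at which sections appear. We show that a generic self-dual $SU(r)$-connection has the same cohomology, and that in rank two the physical instantons and the $h_i$-'t Hooft bundles lie on a single component of the moduli space. Finally we find all the ranks of Ulrich bundles on $F$, for every polarization.
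\end{abstract}

\maketitle

\section{Introduction}

The algebraic study of instantons began when Atiyah and Ward \cite{AW} translated the self-dual Yang--Mills equations on $S^4$ into a problem about vector bundles on the twistor space $\pp^3$. Their way of solving the equations starts from a section of a twist $\sE(t)$ of the bundle. The case $t=1$ gives the solutions of 't Hooft, and the construction becomes harder as $t$ grows. Monads soon gave a description of all the solutions \cite{ADHM}, but they did not tell at which twist the first section of a general instanton appears. That question was answered by Hartshorne and Hirschowitz \cite{HH}. They proved that in every charge there are rank two instanton bundles on $\pp^3$ with \emph{natural cohomology}: each twist has at most one non-zero cohomology group, so that Riemann--Roch computes everything.

By a theorem of Hitchin \cite{Hit}, there is just one other compact K\"ahler twistor space. It is the flag threefold $F$, which fibers over the complex projective plane. Buchdahl \cite{Bu} described its physical instantons by monads, and Malaspina, Marchesi and Pons-Llopis \cite{MMP} introduced their algebraic counterparts. The Picard group of $F$ is generated by the pullbacks $h_1,h_2$ of the class of a line under the two projections. We put $h=h_1+h_2$ and $\sE(a,b)=\sE(ah_1+bh_2)$. An \emph{instanton bundle} of rank $r$ and charge $k$ is a $\mu$-semistable bundle $\sE$ with $c_1(\sE)=0$, $c_2(\sE)=kh_1h_2$ and $h^0(\sE)=0$, such that $\sE(-h)$ has no cohomology. For $r=2$ this is the definition of \cite{MMP}, and we write $MI(k)$ for the moduli space of the $\mu$-stable ones. Riemann--Roch gives
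\begin{equation}\label{eChi}
\chi(\sE(a,b))=(a+b+2)\Bigl(\frac r2(a+1)(b+1)-k\Bigr).
\end{equation}

Antonelli, Malaspina, Marchesi and Pons-Llopis \cite{AMMP} proposed to stratify $MI(k)$ by the first twists having sections. For an effective divisor $D$ they call $\sE$ a \emph{$D$-'t Hooft bundle} if $h^0(\sE(D))\ne0$. We call it \emph{proper} if moreover $h^0(\sE(D-h_i))=0$ for $i=1,2$. They describe the strata with $D=h_i$, which have at least $k$ components, and they construct proper $h$-'t Hooft bundles for all $k\ge2$. Thus the expected vanishing of $h^0(\sE(h_i))$ is known. To our knowledge no such result was available for higher twists, so that the generic stratum had not been identified.

Our main result identifies it, in every rank. We say that a sheaf $\sE$ on $F$ has \emph{natural cohomology} if, for each $(a,b)\in\zz^2$, at most one of the groups $H^i(\sE(a,b))$ is non-zero. The following statement combines Theorem \ref{tNatural} and Corollary \ref{cStrata}.

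\begin{theoremint}\label{tA}
For all $r\ge2$ and $k\ge r/2$ there are instanton bundles on $F$ of rank $r$ and charge $k$ with natural cohomology. In rank two they are $\mu$-stable. In particular, for an effective divisor $D=ah_1+bh_2$, all the bundles in $MI(k)$ are $D$-'t Hooft if and only if $(a+1)(b+1)>k$.
\end{theoremint}

We do not decide whether $MI(k)$ is irreducible, so it matters where these bundles lie. They lie on the component singled out by gauge theory, and the many components of the 't Hooft loci lie there too (see Proposition \ref{pHooft} and Theorem \ref{tPhysical}).

\begin{theoremint}\label{tB}
There is a generically smooth irreducible component of $MI(k)$, of dimension $8k-3$, which contains all the $\mu$-stable $h_i$-'t Hooft bundles and all the $\mu$-stable physical instantons. Its very general point has natural cohomology. Moreover, for every $r\ge2$, natural cohomology holds on a dense open subset of the moduli space of irreducible self-dual $SU(r)$-connections of charge $k$ on the complex projective plane.
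\end{theoremint}

On $\pp^3$, instantons with natural cohomology produce Ulrich bundles on Veronese threefolds \cite{ES,CM}. Faenzi and Pretti \cite{FP} completed this line of work by finding all the ranks of such bundles, and they point out that $\pp^3$ is the first variety of dimension greater than two where the ranks are known for every polarization. On $F$ the ranks are known for the polarization $h$ (see \cite{CFK}). We obtain the answer for all polarizations (see Theorem \ref{tUlrich}).

\begin{theoremint}\label{tC}
Let $H=ph_1+qh_2$ with $p,q\ge1$. There is an Ulrich bundle of rank $r$ on $(F,H)$ if and only if $r\ge2$ or $p=q$.
\end{theoremint}

Our bundles are smoothings of elementary transformations of the trivial bundle along $k$ conics. Such transformations were used in \cite{Fa} and \cite{MMP} to prove that instantons exist. They turn Theorem \ref{tA} into an interpolation problem, which we solve by the Horace method \cite{Hir}, with one infinitesimal step in the spirit of \cite{AH}. The key point is to let the conics fall into a cubic scroll and meet each other there. The number of conditions on the scroll is then exactly right, and in even rank no remainders occur. The scalar interpolation problem for conics in $F$ is studied in \cite{ABB}.

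The paper is arranged as follows. Section \ref{sGeometry} collects the facts on $F$ that we need. Section \ref{sInterpolation} solves the interpolation problem. In Section \ref{sElementary} we smooth the elementary transformations, and in Section \ref{sNatural} we deduce Theorem \ref{tA}. Section \ref{sComponent} deals with 't Hooft bundles and physical instantons, and Section \ref{sUlrich} with Ulrich bundles.

\section{The geometry of the flag variety}\label{sGeometry}

In this section we fix the notation; details can be found in \cite[Section 2]{AMMP}. We work over $\cc$ and write
\[
F=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\pp^2\times\pp^{2\vee},
\]
with projections $\pi_1,\pi_2$. We have $\omega_F=\sO_F(-2h)$, and $\GL_3$ acts transitively on $F$. Degrees and slopes are taken with respect to $h$. A sheaf is \emph{acyclic} if all its cohomology vanishes.

\begin{lemma}[{\cite[Lemma 2.1]{AMMP}}]\label{lBott}
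The sheaf $\sO_F$ has natural cohomology, and
\[
\chi(\sO_F(a,b))=\tfrac12(a+1)(b+1)(a+b+2).
\]
If $a,b\ge0$, the cohomology of $\sO_F(a,b)$ is in degree $0$. If $a+b\ge-2$ and $\min\{a,b\}<0$, it is in degree $1$.
\end{lemma}

For $p,q\ge1$ we put
\[
V_{p,q}=H^0(\sO_F(p-1,q-1)),\qquad \dim V_{p,q}=\tfrac12pq(p+q),
\]
and we denote by $B_d$ the space of binary forms of degree $d$.

The lines of $F$ are the fibers of $\pi_i$, of class $h_i^2$. The smooth conics have class $h_1h_2=h_1^2+h_2^2$ and are the translates of $Q=\{x_0=y_0=0\}$. A \emph{parametrized conic} is a $\GL_3$-translate $f$ of
\[
f_0(s,t)=\bigl((0,s,t),(0,-t,s)\bigr).
\]
It induces maps $f^*\colon V_{p,q}\to B_{p+q-2}$.

The surface $S=\{x_0=0\}$ is a cubic scroll. It is ruled by fibers of $\pi_1$, which are parametrized by $(x_1:x_2)$, and $\pi_2$ presents it as the blowup of $\pp^{2\vee}$ at $o=(1:0:0)$. The preimage in $S$ of a line missing $o$ is a smooth conic. On such a conic, $x_1,x_2$ restrict to a basis of $B_1$.

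More generally, let $\{i,j\}=\{1,2\}$ and $a\ge1$. A smooth connected curve of class $h_i^2+ah_j^2$ lies on a scroll in $|h_j|$. There it belongs to $|e+a\ell|$, where $e$ is the negative section and $\ell$ is the ruling \cite[Proposition 4.1]{AMMP}. Hence such curves are rational and form an irreducible family.

\section{Interpolation along conics}\label{sInterpolation}

In this section we prove the maximal rank statement on which the paper rests. We fix a vector space $W$ of dimension $r\ge2$.

\begin{definition}
A \emph{marked conic} is a parametrized conic $f$ together with a linear map $\varphi\colon W\to B_1$. Its \emph{evaluation map} is
\[
W\otimes V_{p,q}\longrightarrow B_{p+q-1},\qquad w\otimes s\longmapsto\varphi(w)\,f^*s.
\]
If $p+q$ is even, a \emph{half conic} is a marked conic together with $(p+q)/2$ points of $\pp^1$. Its evaluation map is the previous one followed by evaluation at these points. A \emph{marked line} is a fiber $L$ of $\pi_1$ together with a linear form on $W$, and it has an evaluation map $W\otimes V_{p,q}\to H^0(\sO_L(q-1))$.
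\end{definition}

The targets have dimensions $p+q$, $(p+q)/2$ and $q$ respectively. For a finite collection $\Gamma$ of such objects, $\rho_\Gamma^{p,q}$ denotes the map to the direct sum of the targets. The curves of $\Gamma$ are allowed to meet. Collections of a given type are parametrized by an irreducible variety, on which the rank of $\rho_\Gamma^{p,q}$ is lower semicontinuous. We will prove the following assertion.

\begin{quote}
$H_r(p,q)$: the map $\rho^{p,q}_\Gamma$ is bijective for a general collection $\Gamma$ made of $\lfloor rpq/2\rfloor$ marked conics and, if $rpq$ is odd, one half conic.
\end{quote}

Here source and target have the same dimension. Exchanging $x$ and $y$ shows that $H_r(p,q)$ is equivalent to $H_r(q,p)$. The assertion $H_r(1,1)$ holds, because in that case $\rho_\Gamma^{1,1}$ is a general linear map. We begin with the Horace step.

\begin{lemma}\label{lHorace}
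Let $p\ge2$. Suppose that $n=r(p-1)q/2$ is an integer and that $H_r(p-1,q)$ holds. Let $\Gamma$ be a collection whose curves lie on $S$, such that $\rho_\Gamma^{p,q}$ is a surjection onto a space of dimension $rq(p+q)/2$. Then $\rho^{p,q}_{\Gamma\cup\Gamma'}$ is bijective for a general collection $\Gamma'$ of $n$ marked conics.
\end{lemma}

\begin{proof}
The map $\rho_\Gamma^{p,q}$ factors through $W\otimes(V_{p,q}/x_0V_{p-1,q})$. This is a space of sections of $W\otimes\sO_S(p-1,q-1)$, of dimension $rq(2p+q-1)/2$. The kernel $N$ of the induced map therefore has dimension
\[
\tfrac12rq(2p+q-1)-\tfrac12rq(p+q)=n.
\]
A marked conic which does not lie on $S$ meets it at one point $P$. The value of its marking at $P$ is a linear form $\lambda$ on $W$, and a section $s$ killed by the conic satisfies $\lambda(s(P))=0$. Every pair $(P,\lambda)$ arises in this way. A suitable pair imposes a non-trivial condition on any given non-zero subspace of $N$. Hence, for general $\Gamma'$, the $n$ pairs obtained from $\Gamma'$ cut $N$ down to zero. We may also assume that $\rho_{\Gamma'}^{p-1,q}$ is bijective.

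Let $s$ be killed by $\Gamma\cup\Gamma'$. We have just seen that $s|_S=0$, so $s=x_0s'$ with $s'\in W\otimes V_{p-1,q}$. Since $x_0$ does not vanish identically on any conic of $\Gamma'$, the section $s'$ is killed by $\Gamma'$, and so $s'=0$. Thus $\rho^{p,q}_{\Gamma\cup\Gamma'}$ is injective. Its source and its target both have dimension $rpq(p+q)/2$.
\end{proof}

The collection on $S$ that this lemma requires comes from the case $p=1$.

\begin{lemma}\label{lStep}
Let $p\ge2$ and let $r(p-1)q$ be even. Then $H_r(p-1,q)$ and $H_r(1,q)$ imply $H_r(p,q)$.
\end{lemma}

\begin{proof}
Take a general collection $\Gamma$ as in $H_r(1,q)$. The elements of $V_{1,q}$ are forms in $y$ alone, so $\rho^{1,q}_\Gamma$ depends on the conics only through their projections to $\pp^{2\vee}$. These are lines missing $o$. We may therefore assume that all the conics of $\Gamma$ lie on $S$.

Given one of the marked conics and an element $b\in B_q$, some $s\in W\otimes V_{1,q}$ evaluates to $b$ on that conic and to zero on the other marked conics. Multiply these sections by forms of degree $p-1$ in $x_1,x_2$. Since $B_{p-1}B_q=B_{p+q-1}$, we find that the marked conics of $\Gamma$ impose independent conditions on $W\otimes V_{p,q}$. If $rq$ is even there are $rq/2$ of them, and Lemma \ref{lHorace} applies.

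If $rq$ is odd, then $p$ is odd as well. The elements of $W\otimes V_{1,q}$ killed by the $(rq-1)/2$ marked conics evaluate, on the conic supporting the half conic, to a subspace $U\subset B_q$ of dimension $(q+1)/2$. The analogous subspace of $B_{p+q-1}$ contains $B_{p-1}U$, and
\[
\dim B_{p-1}U\ge\dim U+p-1\ge(p+q)/2.
\]
So $(p+q)/2$ general points of this conic impose independent further conditions. They define a half conic for $(p,q)$. The total number of conditions is then $rq(p+q)/2$, and Lemma \ref{lHorace} applies again.
\end{proof}

This is enough when $r$ is even. In odd rank we need one more series of initial cases.

\begin{lemma}\label{lThree}
The assertion $H_3(1,2m)$ holds for all $m\ge1$.
\end{lemma}

\begin{proof}
This is a problem in the plane $\pp^{2\vee}$. We must find $3m$ lines, each with a row $\varphi$ of three linear forms, such that no non-zero column $s$ of three forms of degree $2m-1$ satisfies $\varphi s=0$ on every line. We use induction on $m$, the case $m=0$ being empty. Binary forms will be forms in $y_1,y_2$, and we identify $\pp^1$ with the line $y_0=0$.

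\smallskip
\textbf{Step 1: a system on $\pp^1$.} Let $A$ be the $3\times3$ matrix of a cyclic permutation, and let $D=\diag(d_1,d_2,d_3)$ have distinct entries. Then $AD-DA$ is invertible. Put $\Phi=y_1I-y_2A$. We claim that, for general points $P_i\in\pp^1$ and general rows $\psi_i\in\cc^3$, where $1\le i\le3(m-1)$, the system
\begin{equation}\label{eSystem}
\Phi u+y_2D\Phi v=0,\qquad\psi_iu(P_i)=\psi_iv(P_i)=0
\end{equation}
has no non-zero solution $(u,v)\in B_{2m-1}^3\oplus B_{2m-2}^3$.

Let $\sM$ be the kernel of
\[
(\Phi,\ y_2D\Phi)\colon\sO_{\pp^1}(1)^3\oplus\sO_{\pp^1}^3\longrightarrow\sO_{\pp^1}(2)^3.
\]
The map $\Phi\colon B_1^3\to B_2^3$ is injective, and $\sum y_1^iy_2^{2-i}w_i\mapsto\sum A^iw_i$ identifies its cokernel with $\cc^3$. For constant $v$, this identification sends $y_2D\Phi v$ to $(AD-DA)v$. So the displayed morphism is bijective on global sections. Hence it is surjective and $\sM$ is acyclic, that is, $\sM\cong\sO_{\pp^1}(-1)^3$. The solutions of the first equation in \eqref{eSystem} are thus the sections of $\sM(2m-2)\cong\sO_{\pp^1}(2m-3)^3$.

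Choose distinct points $P_i$ at which $y_2\det\Phi\neq0$. At such a point the fiber of $\sM$ is given by $u=-Tv$, where $T=y_2\Phi^{-1}D\Phi$ has distinct eigenvalues. A general vector $v_0$ is cyclic for $T$. If $\psi_i$ has kernel $\langle v_0,Tv_0\rangle$, the two conditions at $P_i$ say that $v(P_i)\in\langle v_0\rangle$. Therefore we can force the value of the section at each $P_i$ to lie on a general line of the fiber. Specialize these lines to the three coordinate axes of $\sO_{\pp^1}(2m-3)^3$, using each axis $m-1$ times. Each coordinate of a solution then has $2m-2$ zeros, so it vanishes. The claim follows by semicontinuity.

\smallskip
\textbf{Step 2: three lines approaching $y_0=0$.} Choose $3(m-1)$ general lines with general rows. They meet $y_0=0$ at points $P_i$, where their rows take values $\psi_i$. We may assume that they satisfy both the induction hypothesis and the claim of Step 1. Add the three lines $y_0=\varepsilon d_jy_2$, the $j$-th one carrying the $j$-th row of $\Phi$.

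Suppose that for every $\varepsilon\ne0$ there is a non-zero solution, and write it as
\[
s=\varepsilon u+y_0v+y_0^2w,
\]
where $u\in B_{2m-1}^3$, $v\in B_{2m-2}^3$, and the entries of $w$ are ternary forms of degree $2m-3$. After normalizing, we may assume that $(u,v,w)$ has a non-zero limit along a sequence $\varepsilon\to0$. We denote the limit by the same letters.

Dividing the equations on the three new lines by $\varepsilon$, we get $\Phi u+y_2D\Phi v=0$ in the limit. Evaluating the equations on the old lines at $P_i$ and dividing by $\varepsilon$, we get $\psi_iu(P_i)=0$. In the limit, $y_0(v+y_0w)$ satisfies the equations on the old lines, and hence so does $v+y_0w$. In particular $\psi_iv(P_i)=0$. By Step 1, $u=v=0$. Now $w$ satisfies the equations on the old lines, so $w=0$ by induction. This is a contradiction.
\end{proof}

\begin{theorem}\label{tInterpolation}
The assertion $H_r(p,q)$ holds for all $r\ge2$ and $p,q\ge1$. Consequently, for any $k$, the map $\rho_\Gamma^{p,q}$ has maximal rank when $\Gamma$ consists of $k$ general marked conics.
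\end{theorem}

\begin{proof}
Let $r$ be even. Starting from $H_r(1,1)$, Lemma \ref{lStep} gives $H_r(p,1)$ for all $p$, and hence $H_r(1,q)$ for all $q$. A second application gives $H_r(p,q)$.

Let $r$ be odd. Write $W=\cc^3\oplus\cc^{r-3}$ and use markings which factor through one of the two summands. Then Lemma \ref{lThree} and the even case give $H_r(1,q)$ for even $q$. By symmetry $H_r(p,1)$ holds for even $p$, and by Lemma \ref{lStep} it holds for odd $p$. So $H_r(1,q)$ holds for all $q$. If $q$ is even, Lemma \ref{lStep} now gives $H_r(p,q)$ for all $p$. By symmetry the assertion holds whenever $p$ is even. If $p\ge3$ and $q$ are both odd, Lemma \ref{lStep} deduces it from $H_r(p-1,q)$.

For the last statement, start from a collection as in $H_r(p,q)$. If $k\le rpq/2$, keeping $k$ of its marked conics gives a surjection. If $k>rpq/2$, replace the half conic, if there is one, by the underlying marked conic, and add further marked conics. This gives an injection.
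\end{proof}

\section{Elementary transformations along rational curves}\label{sElementary}

In this section we pass from collections of curves to vector bundles.

\begin{definition}
Let $Y_1,\dots,Y_m\subset F$ be smooth rational curves, each meeting the union of the others in a scheme of length at most one. Let $\sL_j$ be the line bundle of degree $\deg Y_j-1$ on $Y_j$. An \emph{elementary sheaf} along these curves is the kernel $\sK$ of a surjection
\begin{equation}\label{eElementary}
W\otimes\sO_F\longrightarrow\sL=\bigoplus_j\sL_j.
\end{equation}
\end{definition}

Such a sheaf has $c_1(\sK)=0$ and $c_2(\sK)=\sum[Y_j]$. It is $\mu$-semistable, since its double dual is trivial, and $\sK(-h)$ is acyclic. We call a sheaf $\sG$ \emph{unobstructed} if $\Ext^2(\sG,\sG)=0$.

\begin{lemma}\label{lUnobstructed}
Elementary sheaves are unobstructed.
\end{lemma}

\begin{proof}
From $H^1(\sL)=0$ we get $H^2(\sK)=0$. Hence $\Ext^2(\sK,\sK)$ injects into
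\[
\Ext^3(\sL,\sK)\cong\Hom(\sK,\sL(-2h))^\vee.
\]
Let $\psi\colon\sK\to\sL_j(-2h)$ be a morphism, and put $Y=Y_j$ and $d=\deg Y$. Let $\sK_j\supset\sK$ be the kernel of $W\otimes\sO_F\to\sL_j$, and let $Y'$ be the union of the other curves. Since $\sI_{Y'}\sK_j\subset\sK$, the morphism $\psi$ extends to $\sK_j$ with at most one simple pole on $Y$. So it gives a morphism $\sK_j|_Y\to\sO_{\pp^1}(-d)$.

Restriction to $Y$ yields an exact sequence
\[
\sN_Y^\vee\otimes\sL_j\longrightarrow\sK_j|_Y\longrightarrow\sM\longrightarrow0,
\]
where $\sM$ is a subbundle of $W\otimes\sO_Y$ of degree $1-d$. The normal bundle $\sN_Y$ has degree $2d-2$, and it is globally generated because $F$ is homogeneous. Thus all the summands of $\sN_Y^\vee\otimes\sL_j$ and of $\sM$ have degree at least $1-d$. It follows that $\psi=0$.
\end{proof}

The unobstructed sheaves form a smooth open substack of the stack of coherent sheaves on $F$. Its connected components are therefore irreducible. We will use two consequences. The unobstructed members of a flat family over an irreducible base all lie in one component. An open condition which holds at one point of a component holds on a dense open subset of it.

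A general collection of $k$ marked conics and $l$ marked lines consists of pairwise disjoint curves, and its markings define a surjection \eqref{eElementary}. The resulting elementary sheaves form an irreducible family. We denote by $\fP(r,k,l)$ the component which contains them, and we put $\fP(r,k)=\fP(r,k,0)$. The lines will be needed only in Section \ref{sUlrich}.

We now write down a smoothing. Let $J$ denote a block diagonal matrix, of the appropriate size, with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put $\sB=\sO_F(h_1)\oplus\sO_F(h_2)$ and
\begin{equation}\label{eBlock}
\beta_Q=\begin{pmatrix}x_1&x_2&x_0&0\\-y_2&y_1&0&y_0\end{pmatrix}\colon\sO_F^4\longrightarrow\sB.
\end{equation}
The equation of $F$ says that $\beta_QJ\beta_Q^T=0$. The second row vanishes nowhere, and the maximal minors generate the ideal sheaf of $Q$. So, after splitting off trivial summands, the complex
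\begin{equation}\label{eResolution}
0\longrightarrow\sB^\vee\xrightarrow{J\beta_Q^T}\sO_F^4\xrightarrow{\ \beta_Q\ }\sB
\end{equation}
is locally the Koszul complex of $Q$. It is a resolution of $\sO_Q(h_1)$, and the summand $\sO_F(h_1)$ surjects onto this cokernel. By translation we obtain such a resolution for every smooth conic. For a fiber $L=\{w=w'=0\}$ of $\pi_1$, the row $(w\ \ w')\colon\sO_F^2\to\sO_F(h_1)$ gives in the same way a resolution of $\sO_L(h_1)$.

Let $Y_1,\dots,Y_m$ be $k$ smooth conics and $l$ fibers of $\pi_1$, pairwise disjoint. Let $\beta_j$ be the corresponding matrices, and let $\sA$ be the direct sum of their targets. Choose linear forms $u,v$ in $x$ with no common zero on any $Y_j$. Define $\iota\colon\sO_F^2\to\sA$ by placing the row $(u\ \ v)$ at every summand $\sO_F(h_1)$, and the zero row at every summand $\sO_F(h_2)$. For $t\in\cc$ put
\begin{equation}\label{eBeta}
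\beta(t)=\bigl(\diag(\beta_1,\dots,\beta_m)\ \big|\ t\iota\bigr).
\end{equation}
This morphism is surjective for $t\ne0$. Since $\iota J\iota^T=0$, we have $\beta(t)J\beta(s)^T=0$ for all $s$ and $t$.

\begin{proposition}\label{pSmoothing}
The locally free sheaves form a dense open subset of $\fP(r,k,l)$, and this subset is preserved by $\sE\mapsto\sE^\vee$.
\end{proposition}

\begin{proof}
Let $\sE_s$ be the cohomology of
\begin{equation}\label{eFamily}
\sA^\vee\xrightarrow{J\beta(s)^T}\sO_F^{4k+2l+2}\xrightarrow{\beta(1)}\sA.
\end{equation}
The second map is surjective, and the first is an injection of sheaves for every $s$. So the family $\sE_s$ is flat. For $s\ne0$ the first map is injective at every point, and $\sE_s$ is a rank two bundle with trivial determinant. For $s=0$ the resolutions of the sheaves $\sO_{Y_j}(h_1)$ form a subcomplex with quotient $\sO_F^2$. Therefore
\[
\sE_0=\ker\Bigl(\sO_F^2\xrightarrow{(u\ v)}\bigoplus_j\sO_{Y_j}(h_1)\Bigr).
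\]
Hence $\sE_0\oplus\sO_F^{r-2}$ belongs to $\fP(r,k,l)$, and so does the self-dual bundle $\sE_s\oplus\sO_F^{r-2}$ for general $s$. Dualization permutes the components of the stack of unobstructed bundles, so it preserves this one.
\end{proof}

\section{Instantons with natural cohomology}\label{sNatural}

In this section we prove Theorem \ref{tA}.

\begin{theorem}\label{tNatural}
Let $r\ge2$ and $k\ge1$. For every $(a,b)\in\zz^2$ there is a dense open subset of $\fP(r,k)$ on which $\sE(a,b)$ has at most one non-zero cohomology group. Hence a very general member $\sE$ of $\fP(r,k)$ is a vector bundle with natural cohomology. It is an instanton bundle if $r\le2k$, and it is $\mu$-stable if $r=2$.
\end{theorem}

\begin{proof}
Let $\sK$ be the elementary sheaf of a general collection $\Gamma$ of $k$ marked conics. There is an exact sequence
\[
0\longrightarrow\sK(a,b)\longrightarrow W\otimes\sO_F(a,b)\longrightarrow\bigoplus_{j=1}^k\sL_j(a,b)\longrightarrow0,
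\]
with $\sL_j(a,b)\cong\sO_{\pp^1}(a+b+1)$. In particular \eqref{eChi} holds on $\fP(r,k)$.

Suppose that $a+b\ge-2$, so that the last term has no higher cohomology. If $a,b\ge0$, the only cohomology groups of $\sK(a,b)$ are the kernel and the cokernel of $\rho_\Gamma^{a+1,b+1}$. One of them is zero by Theorem \ref{tInterpolation}. If $\min\{a,b\}<0$, Lemma \ref{lBott} shows that $\sK(a,b)$ has cohomology only in degree $1$. In both cases the first statement follows by semicontinuity. For $a+b<-2$ we use Proposition \ref{pSmoothing} and the duality
\[
H^i(\sE(a,b))^\vee\cong H^{3-i}(\sE^\vee(-a-2,-b-2)).
\]

There are countably many twists, so a very general $\sE$ is locally free and has natural cohomology. It is $\mu$-semistable, as this is an open condition. By natural cohomology, a twist with $\chi=0$ is acyclic and a twist with $\chi\le0$ has no sections. So $\sE(-h)$ is acyclic, and $h^0(\sE)=0$ when $r\le2k$.

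Finally let $r=2$. Then $\chi(\sE(a,-a))=2(1-a^2-k)\le0$ for all $a$. Hence $h^0(\sE(a,b))=0$ whenever $a+b\le0$, which means that $\sE$ is $\mu$-stable.
\end{proof}

The $\mu$-stable instanton bundles in $\fP(2,k)$ thus form a non-empty, smooth, irreducible open subset of $MI(k)$. Its dimension is $1-\chi(\sE\otimes\sE^\vee)=8k-3$. We denote its closure by $MI^0(k)$. For the stratification of \cite{AMMP} we obtain the following.

\begin{corollary}\label{cStrata}
Let $D=ah_1+bh_2$ be effective, and consider instantons of rank two.
\begin{itemize}
\item[(i)] If $k<(a+1)(b+1)$, every instanton bundle of charge $k$ is $D$-'t Hooft.
\item[(ii)] If $k\ge(a+1)(b+1)$, a general member of $MI^0(k)$ is not $D$-'t Hooft.
\item[(iii)] If $D\ne0$, proper $D$-'t Hooft bundles exist, and their least charge is $\max\{a(b+1),(a+1)b\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Every instanton bundle is the cohomology of a monad $(\sB^\vee)^k\to\sO_F^{4k+2}\to\sB^k$ \cite[Theorem 5.2]{MMP}. By Lemma \ref{lBott} this gives $H^2(\sE(D))=0$, so (i) follows from \eqref{eChi}. Theorem \ref{tNatural} gives (ii).

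Let $k_0$ be the number in (iii). If $k<k_0$, then (i) applies to one of the divisors $D-h_i$, so no proper bundle exists. If $k=k_0$, then $\chi(\sE(D))>0$ and $\chi(\sE(D-h_i))\le0$ for $i=1,2$. So an instanton with natural cohomology is a proper $D$-'t Hooft bundle.
\end{proof}

\section{'t Hooft bundles and physical instantons}\label{sComponent}

In this section we prove Theorem \ref{tB}, the component being $MI^0(k)$.

\subsection{'t Hooft bundles}

We first show that curves on scrolls can be broken into lines without changing the component.

\begin{lemma}\label{lBreak}
Let $\sK$ be an elementary sheaf along pairwise disjoint curves whose classes have the form $h_i^2+ah_j^2$ with $a\ge0$. If $c_2(\sK)=kh_1h_2$, then $\sK\in\fP(r,k)$.
\end{lemma}

\begin{proof}
The elementary sheaves along disjoint curves of prescribed classes form an irreducible family. So the component of $\sK$ depends only on the list of the classes. We claim that it is unchanged when a class $h_i^2+ah_j^2$ with $a\ge1$ is replaced by the two classes $h_i^2+(a-1)h_j^2$ and $h_j^2$. Repeating this operation takes the list of $\sK$, and also the list of $k$ conics, to $k$ lines of each family. The claim therefore proves the lemma.

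On a scroll, let a smooth curve $Y\in|e+a\ell|$ specialize to $Y'\cup\Lambda$, where $Y'\in|e+(a-1)\ell|$ is smooth and $\Lambda$ is a line of the ruling. Place the remaining curves away from $Y'\cup\Lambda$. The line bundle $\sO_Y(a\ell)$ has degree $a=\deg Y-1$. Its limit $\sO_{Y'\cup\Lambda}(a\ell)$ is an extension of $\sO_\Lambda$ by the line bundle $\sL'$ of degree $a-1$ on $Y'$, so it specializes further to $\sL'\oplus\sO_\Lambda$. This last sheaf is generated by two sections. Together with the line bundles on the remaining curves, it gives an elementary sheaf $\sK_0$, which is unobstructed by Lemma \ref{lUnobstructed}.

Since $H^1(\sL)=0$, the surjection \eqref{eElementary} defining $\sK_0$ extends to every small deformation of $\sL$. Hence $\sK_0$ lies in the closure of the family with the old list of classes. Moving $\Lambda$ off $Y'$, we see that it also lies in the closure of the family with the new list.
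\end{proof}

\begin{proposition}\label{pHooft}
Every $\mu$-stable $h_i$-'t Hooft bundle $\sE$ of charge $k$ lies in $MI^0(k)$.
\end{proposition}

\begin{proof}
The space $MI(1)$ is irreducible \cite{MMP}, so let $k\ge2$. By symmetry we take $i=1$. A section gives
\begin{equation}\label{eSerre}
0\longrightarrow\sO_F(-h_1)\longrightarrow\sE\longrightarrow\sI_Y(h_1)\longrightarrow0,
\end{equation}
where $Y$ has class $(k+1)h_1^2+kh_2^2$. We use two results of \cite{AMMP}. First, $\sE$ is unobstructed (Proposition 5.11). Second, each connected component of $Y$ is of one of two kinds (Theorem 5.6 and the proof of Proposition 4.6). Either it is $\pi_1^{-1}(Z)$ for a finite scheme $Z\subset\pp^2$, or it is isomorphic to $\pp^1\times\operatorname{Spec}\cc[t]/(t^m)$ and supported on a curve of class $h_1^2+ah_2^2$.

Both kinds deform to disjoint unions of reduced curves. For the first, finite subschemes of the plane are smoothable. For the second, the embedding is a jet in the scheme of morphisms $\pp^1\to F$. That scheme is smooth because $F$ is homogeneous, so the jet extends to an arc, and we restrict the arc to $t^m=\varepsilon$.

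As $\sO_F(-2h_1)$ is acyclic, the class of \eqref{eSerre} is a generating section $\xi$ of $\omega_Y(2h_2)\cong\sO_Y$. It extends to the nearby curves because $H^1(\sO_Y)=0$. So $\sE$ deforms together with $Y$, and we may assume that $Y$ is reduced.

Now $Y$ has $k+1$ components, of classes $h_1^2+a_th_2^2$ with $\sum a_t=k$. One of them must be a line $L$, and we write $Y=L\sqcup Y'$. Let $\xi$ tend to zero on $Y'$ while keeping it fixed on $L$. The limit of \eqref{eSerre} is the pullback to $\sI_Y(h_1)$ of the Koszul sequence
\[
0\longrightarrow\sO_F(-h_1)\longrightarrow\sO_F^2\longrightarrow\sI_L(h_1)\longrightarrow0.
\]
Its middle term is the elementary sheaf $\ker(\sO_F^2\to\sO_{Y'}(h_1))$, which lies in $\fP(2,k)$ by Lemma \ref{lBreak}. Hence so does $\sE$.
\end{proof}

\subsection{Physical instantons}

The real structure of $F$ is $\sigma(x,y)=(\bar y,\bar x)$. For a linear form $u=\sum u_ix_i$ we put $u^*=\sum\bar u_iy_i$. The fibers of the twistor projection are the conics $\{u=u^*=0\}$. A \emph{physical instanton} is the holomorphic bundle on $F$ obtained by pulling back a self-dual $SU(r)$-connection from the plane with its Fubini--Study metric. We need the following known facts.

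\begin{itemize}
\item[(P1)] The physical instantons are the bundles $\sE$ with trivial determinant which are trivial on all twistor fibers and carry an isomorphism $\sE\cong\sigma^*\overline{\sE}{}^\vee$ inducing positive Hermitian forms on them. Irreducible connections correspond to simple bundles \cite{AHS,Bu}.
\item[(P2)] If $\sG$ is the pullback of a self-dual unitary connection, then $H^1(\sG(a,b))=0$ for $a+b\le-2$ \cite{Bu}. Taking $\sG=\sE\otimes\sE^\vee$, we see by Serre duality that physical instantons are unobstructed.
\item[(P3)] The moduli space of self-dual $SU(r)$-connections of charge $k$ is connected. Indeed its framed version is the moduli space of framed bundles on the blown-up plane \cite{Ki,Bu2}, which is irreducible \cite{BBR}.
\end{itemize}

\begin{theorem}\label{tPhysical}
Every physical instanton of rank $r\ge2$ and charge $k\ge1$ belongs to $\fP(r,k)$. Those with natural cohomology contain a dense open subset of the moduli space of irreducible self-dual $SU(r)$-connections.
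\end{theorem}

\begin{proof}
By (P2) and (P3), the first statement follows once we find one physical instanton in $\fP(r,k)$.

\smallskip
\textbf{Step 1: a smooth point in the space of monads.} Let $\fS$ be the scheme of morphisms $\beta\colon\sO_F^{4k+2}\to\sB^k$ with $\beta J\beta^T=0$. Each surjective $\beta\in\fS$ defines a rank two bundle $\sE_\beta=\ker\beta/\operatorname{im}(J\beta^T)$. Choose $k$ distinct twistor fibers. Let $\beta_1,\dots,\beta_k$ be corresponding translates of \eqref{eBlock} by unitary matrices, and consider the curve $\beta(t)$ in $\fS$ given by \eqref{eBeta}.

We claim that the differential of $\beta\mapsto\beta J\beta^T\in H^0(\bigwedge^2\sB^k)$ is surjective at $\beta(0)$. This can be checked block by block. A diagonal block has target $H^0(\sO_F(h))$, and varying the second row of \eqref{eBlock} produces all the products $x_iy_j$. For $i\ne j$, the block $(i,j)$ is, up to automorphisms of its source, the last map in the complex of global sections of $K_i\otimes K_j$. Here $K_i$ is the resolution \eqref{eResolution} for the $i$-th conic. The complex $K_i\otimes K_j$ is exact because the two conics are disjoint. Its terms are sums of copies of
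\[
\sB^\vee\otimes\sB^\vee,\quad\sB^\vee,\quad\sO_F,\quad\sB^\vee\otimes\sB,\quad\sB,\quad\sB\otimes\sB,
\]
and none of these has higher cohomology, by Lemma \ref{lBott}. So the complex of global sections is exact, and the claim follows.

Thus $\beta(0)$ is a smooth point of $\fS$. It lies on a unique irreducible component $\fS_0$, which contains all the $\beta(t)$. Rescaling the summand $\sO_F^2$ shows that, for $t\ne0$, the bundle $\sE_{\beta(t)}$ is the bundle $\sE_{t^2}$ of \eqref{eFamily}. Hence $\sE_\beta\oplus\sO_F^{r-2}\in\fP(r,k)$ for all $\beta$ in a dense Zariski open subset of $\fS_0$.

\smallskip
\textbf{Step 2: real monads.} The antilinear involution $\beta\mapsto J^{-1}\,\overline{\beta\circ\sigma}\,J$ preserves $\fS$. Its fixed points are the matrices made of blocks
\[
\begin{pmatrix}u&v\\-v^*&u^*\end{pmatrix}.
\]
The smooth point $\beta(0)$ is fixed, so the fixed points are Zariski dense in $\fS_0$. Choose a fixed point $\beta$ in the open subset found in Step 1.

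The argument of \cite{ADHM} and \cite{Bu} shows that $\sE_\beta$ is physical. For $z\in F$, let $U_z\subset\cc^{4k+2}$ be the image of $J\beta^T$ at $z$. Since $\beta$ is fixed, its kernel at $z$ is the Hermitian orthogonal complement of $U_{\sigma z}$. So the fiber of $\sE_\beta$ at $z$ is $(U_z+U_{\sigma z})^\perp$. The entries of $\beta$ are linear on each twistor fiber, so this subspace depends only on the twistor fiber through $z$. This trivializes $\sE_\beta$ on the twistor fibers, and the standard Hermitian form provides the positive structure required in (P1). Hence $\sE_\beta\oplus\sO_F^{r-2}$ is a physical instanton in $\fP(r,k)$.

\smallskip
\textbf{Step 3: finitely many conditions suffice.} Let $\sE$ be physical and let $a+b\ge-2$. By Serre duality, (P2) gives $H^2(\sE(a,b))=0$, and triviality on the twistor fibers gives $H^3(\sE(a,b))=0$. If $\sE$ is trivial on some line of each family, then also $H^0(\sE(a,b))=0$ when $\min\{a,b\}<0$. For $a,b\ge0$, the Koszul complex
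\[
0\to\sE(a-2,b)\to\sE(a-1,b)^3\to\sE(a,b)^3\to\sE(a+1,b)\to0
\]
shows that $H^1(\sE(a,b))=0$ implies $H^1(\sE(a+1,b))=0$. The same holds in the second variable.

So only finitely many pairs $a,b\ge0$ remain to be tested: those with $r(a+1)(b+1)<2k$, and the minimal ones with $r(a+1)(b+1)\ge2k$. Impose these conditions, and triviality on some line of each family, on both $\sE$ and $\sE^\vee$. Elementary sheaves are trivial on general lines. Hence, by Theorem \ref{tNatural} and Proposition \ref{pSmoothing}, we obtain a dense open subset $\mathfrak O\subset\fP(r,k)$ in which every physical instanton has natural cohomology.

Finally let $\sE$ come from an irreducible connection. It is simple and unobstructed, so its local moduli space is a complex manifold. The map $\sG\mapsto\sigma^*\overline{\sG}{}^\vee$ is an antiholomorphic involution of this manifold. Its fixed points near $\sE$ are exactly the nearby physical instantons, because triviality on all twistor fibers and positivity are open conditions. The fixed locus is a real form of the manifold, so it meets the complement of $\mathfrak O$ in a closed, nowhere dense subset.
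\end{proof}

\section{Ulrich bundles for an arbitrary polarization}\label{sUlrich}

In this last section we fix $H=ph_1+qh_2$ with $p,q\ge1$. A bundle $\mathcal U$ is \emph{Ulrich} on $(F,H)$ if $\mathcal U(-H)$, $\mathcal U(-2H)$ and $\mathcal U(-3H)$ are acyclic \cite{ES}. Writing $\mathcal U=\sE(2H-h)$ and using Serre duality, this means that
\begin{equation}\label{eUlrich}
\sE(p-1,q-1),\quad\sE(-h)\quad\text{and}\quad\sE^\vee(p-1,q-1)\quad\text{are acyclic.}
\end{equation}

\begin{theorem}\label{tUlrich}
The polarized variety $(F,H)$ carries Ulrich bundles of every rank $r\ge2$. It carries an Ulrich line bundle if and only if $p=q$.
\end{theorem}

\begin{proof}
Take $\sE=\sO_F(u,v)$. By Lemma \ref{lBott}, condition \eqref{eUlrich} says that
\[
(u+tp)(v+tq)\bigl(u+v+t(p+q)\bigr)
\]
vanishes at $t=-1,0,1$. The root of the third factor is a weighted mean of the other two roots, so it must be $0$. Then $v=-u$ and $|u|=p=q$. Conversely, if $p=q$, then $(u,v)=(p,-p)$ is a solution, and direct sums give all the ranks.

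By symmetry we may now assume that $p>q$, and it is enough to treat $r=2$ and $r=3$. If $rpq$ is even, take $k=rpq/2$. By \eqref{eChi} and Theorem \ref{tNatural}, a general $\sE\in\fP(r,k)$ satisfies \eqref{eUlrich}.

There remains the case where $r=3$ and $p,q$ are odd. Write $W=\cc^2\oplus\cc$. As in the proof of Lemma \ref{lStep}, there are $q$ marked conics on $S$ which involve only the summand $\cc^2$ and impose independent conditions on $\cc^2\otimes V_{p,q}$. Add $l=(p+q)/2$ distinct lines of the ruling of $S$, marked by the projection to the summand $\cc$. Since $l\le p$, the forms of degree $p-1$ in $x_1,x_2$ separate these lines, so they impose independent conditions on $V_{p,q}$. In total we have
\[
q(p+q)+lq=\tfrac32q(p+q)
\]
independent conditions. By Lemma \ref{lHorace} and $H_3(p-1,q)$, adding $3(p-1)q/2$ general marked conics makes the evaluation map bijective.

It is then bijective for a general collection of $k=q(3p-1)/2$ marked conics and $l$ marked lines. For the corresponding elementary sheaf $\sK$, both $\sK(p-1,q-1)$ and $\sK(-h)$ are acyclic. By semicontinuity and Proposition \ref{pSmoothing}, a general member of $\fP(3,k,l)$ is a vector bundle satisfying \eqref{eUlrich}.
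\end{proof}

\end{document}
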